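\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prf}{\noindent{\em Proof:}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{How compact must a static photon shell be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider static, spherically symmetric, compactly supported solutions
of the massless Einstein-Vlasov system with a regular center. We prove
that the infimum of their compactness $\sup 2m/r$ lies between $0.67$ and
$0.69$, and that every value between this infimum and $8/9$ occurs.
Hence the known lower bound $2/3$ is not sharp in this class, while the
thresholds $0.8$ and $0.7$ suggested by numerical studies are too large.
\end{abstract}

\section{Introduction}

Radiation held together by its own gravity, a geon in the terminology of
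Wheeler \cite{W}, can be modeled as a collisionless gas of massless
particles. Its phase space density $f\geq 0$ then solves the massless
Einstein-Vlasov system. For a static, spherically symmetric metric
\[
ds^2=-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)
\]
and in units where $G=c=1$ this system reads
\begin{gather}
\frac{v}{|v|}\cdot\nabla_x f-|v|\,\mu'\,\frac{x}{r}\cdot\nabla_v f=0,
\label{vl}\\
e^{-2\lambda}=1-\frac{2m}{r},\qquad
\mu'=\frac{m+4\pi r^3p}{r(r-2m)},\qquad
m(r)=4\pi\int_0^r \tilde r^2\rho(\tilde r)\,d\tilde r,
\label{fe}\\
\rho=\int |v|\,f\,dv,\qquad
p=\int\Big(\frac{x\cdot v}{r}\Big)^2 f\,\frac{dv}{|v|}.
\label{src}
\end{gather}
Here $x,v\in\R^3$, $v\neq0$, $r=|x|$, and $f=f(x,v)$ is invariant under
simultaneous rotations of $x$ and $v$. The condition $m(0)=0$ expresses
that the center is regular. Only $\mu'$ enters the equations, so the
condition $\mu(\infty)=0$ can always be imposed at the end.

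By a {\em photon shell} we mean a solution for which $\rho$ is bounded,
compactly supported, and not zero almost everywhere, $2m<r$, $\mu'$ is
locally Lipschitz for $r>0$, and $f\geq0$ is measurable and constant
along the characteristics of (\ref{vl}). We shall see that there is always
vacuum near the center, which explains the name. Testing (\ref{vl}) with
functions of the form $\varphi(r)\,x\cdot v$ gives the
Tolman-Oppenheimer-Volkoff equation for traceless matter,
\begin{equation}\label{tov}
p'=-\mu'(\rho+p)+\frac{\rho-3p}{r}\qquad\mbox{a.e.}
\end{equation}
The compactness of a photon shell and its threshold are
\[
\Gamma:=\sup_{r>0}\frac{2m(r)}{r},\qquad
\Gamma_*:=\inf\{\Gamma\mid \Gamma\mbox{ is the compactness of a photon shell}\}.
\]

A cluster of massive particles can be arbitrarily dilute, but a photon
shell has to trap light. Andr\'easson and Riojas \cite{AR} recently proved
that $\Gamma>2/3$. The constant is sharp for traceless matter in general,
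since it is attained by a layer of circular null orbits around a black
hole. For a regular center the numerical studies \cite{AC,AFT} suggest a
threshold of about $0.8$, and \cite{G} one of about $0.7$, for the families
considered there. The first open problem in \cite[Sec.~9]{AR} asks for
$\Gamma_*$. We answer it up to an error of $0.01$ by proving
\[
0.67\leq\Gamma_*<0.69 .
\]
In particular, photon shells stay a definite distance away from $2/3$,
and there are smooth ones below both numerical thresholds.

Both bounds come from comparing orbits with the optical radius. The
quantities
\[
E=e^{\mu}|v|,\qquad L=|x\times v|^2
\]
are conserved along characteristics, and hence so is the impact parameter
\begin{equation}\label{imp}
b:=\frac{\sqrt L}{E}=h(r)\sin\vartheta,\qquad h(r):=re^{-\mu(r)},
\end{equation}
where $\vartheta$ is the angle between $x$ and $v$. The innermost particles
are confined only if $h$ returns to the value it has at the inner edge of
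the matter. Up to that radius no particle can have a smaller impact
parameter, and this bounds the ratio $p/\rho$ in terms of $h$. In Section~2
we show by a barrier argument that this bound forces $2m/r$ to exceed
$0.67$. The bound on $p/\rho$ is an equality if all particles have the same
impact parameter. In Section~3 we shoot within this singular family. The
main point there is that $2m/r$ cannot have a local maximum at a certain
level just below $0.69$ unless it has exceeded that level before.
A perturbation argument then produces smooth solutions. The barriers are
explicit, and no numerical solution of a differential equation enters the
proofs.

We conclude the introduction with some references to earlier work; a survey
is given in \cite{A3}. Static solutions with massive particles were
constructed in \cite{RR}, and shells with a vacuum core in \cite{R}. From
the latter paper we use the device of cutting off the ansatz at the edge of
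the matter and continuing by a vacuum solution, as well as the scaling of
solutions. Photon shells with $\Gamma$ close to $8/9$ were obtained in
\cite{AFT}, and massless shells around a black hole in \cite{A4}. The upper
bound $8/9$ is due to Andr\'easson \cite{A2}, and it is sharp \cite{A1}.
We work in the phase plane of Bondi \cite{B}, and our quantity $W$ below is,
up to a factor, the square root of the function used by Karageorgis and
Stalker \cite{KS} in their proof of the upper bound. The reduction of the
massless problem to a distribution of impact parameters, and its
single-orbit limit, are taken from Gundlach \cite{G}.

\section{The lower bound}

In this section $(f,\lambda,\mu)$ is a photon shell, and $R_0$ is the
smallest radius in the support of $\rho$. We abbreviate
\[
\xi:=\frac{2m}{r},\quad y:=8\pi r^2p,\quad z:=8\pi r^2\rho,\quad
\nu:=r\mu'=\frac{\xi+y}{2(1-\xi)}.
\]
By (\ref{fe}) and (\ref{tov}),
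\begin{equation}\label{sys}
r\xi'=z-\xi,\qquad ry'=z(1-\nu)-y(1+\nu),\qquad r(\ln h)'=1-\nu .
\end{equation}

\begin{thm}\label{lower}
Every photon shell satisfies $\Gamma>0.67$.
\end{thm}

Apart from (\ref{tov}), the Vlasov equation is used only through the
following lemma.

\begin{lemma}\label{kin}
We have $R_0>0$, and there exists $r_1>R_0$ such that
$h>h(R_0)=h(r_1)$ on $]R_0,r_1[$. With
\[
u:=\ln\frac{h}{h(R_0)},\qquad q:=1-e^{-2u},
\]
we have $y\leq qz$ a.e.\ on $[R_0,r_1]$. Moreover, $y(r_1)=0$ and
$\xi(r_1)\geq2/3$.
\end{lemma}

\prf
Along a characteristic the radius changes at the rate
$\cos\vartheta=\pm(1-b^2/h^2)^{1/2}$. A characteristic through $(x,v)$ with
$b<\min_{[|x|,\infty[}h$ therefore leaves every ball in one of the two time
directions, and $f$ vanishes at almost all such points. Since $b<h(|x|)$
for almost all $v$, this shows:
\begin{equation}\label{esc}
\mbox{if $h(r)=\min_{[r,\infty[}h$ for all $r$ in an interval, then
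$\rho=0$ a.e.\ there.}
\end{equation}
As $r\to0$ we have $h\to0$ and $\nu\to0$, while $h\to\infty$ as
$r\to\infty$. Thus (\ref{esc}) applies near the center, and $R_0>0$.
Since $\nu(R_0)=0$, the function $h$ increases strictly near $R_0$. If
$h>h(R_0)$ on all of $]R_0,\infty[$, then (\ref{esc}) would apply in a right
neighborhood of $R_0$, which contradicts the definition of $R_0$. Hence
there is a first radius $r_1>R_0$ with $h(r_1)=h(R_0)$.

A characteristic which meets $\{R_0<r<r_1\}$ and has $b<h(R_0)$ also meets
the vacuum region $\{r<R_0\}$. Thus $b\geq h(R_0)$, i.e.,
$\cos^2\vartheta\leq q$, for almost all particles with $R_0<r<r_1$, and
(\ref{src}) gives $p\leq q\rho$. Since $p$ is continuous, $\rho$ is bounded,
and $q(r_1)=0$, it follows that $y(r_1)=0$. Finally, $h'(r_1)\leq0$ means
$\nu(r_1)\geq1$, that is, $\xi(r_1)\geq2/3$.
\prfe

We now pass to the variables
\[
s:=\sqrt{1-\xi},\qquad W:=s(2+\nu),\qquad a:=s(1-\nu)=3s-W,
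\]
in terms of which
\begin{equation}\label{yW}
y=2Ws-1-3s^2=\tfrac13(W^2-3-a^2).
\end{equation}
Let a dot denote the derivative $s\,r\,d/dr$. When the identity
$2sW=1+3s^2+y$ is differentiated, the terms containing $z$ cancel, and
(\ref{sys}) becomes
\begin{equation}\label{dyn}
\dot s=-\tfrac12(z-\xi),\qquad \dot W=-B,\qquad \dot u=a,\qquad
\dot q=2(1-q)a,
\end{equation}
where
\begin{equation}\label{Bdef}
B:=3s^2-1-Wa=\tfrac13(W^2-3-Wa+a^2)=3\big(s-\tfrac12W\big)^2+\tfrac14W^2-1 .
\end{equation}
In the vacuum core $s=1$ and $W=2$, and $B\geq0$ whenever $W\geq2$.
Together with $y\geq0$ this implies
\begin{equation}\label{apr}
\sqrt3\leq W\leq2,\qquad a^2\leq W^2-3,\qquad y\leq\tfrac13,\qquad
s\geq\tfrac13 .
\end{equation}
The last inequality is the bound $\Gamma\leq8/9$. We shall twice use the
following consequence of Gronwall's lemma: a Lipschitz function $G$ with
$\dot G\geq-C|G|$ a.e.\ which is initially nonnegative remains nonnegative.

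\medskip\noindent
{\em Proof of Theorem~\ref{lower}:}
Assume that $\Gamma\leq0.67$, so that $s\geq\sqrt{0.33}$ and
$1-3s^2\leq c:=0.01$. All estimates refer to the interval $[R_0,r_1]$.

{\em Step 1: We claim that $q\leq W-1.704$.} Let
\[
U(W):=\ln\frac{W}{\sqrt3}
+\frac c3\ln\Big(1+\frac{2\sqrt3}{c}\,(W-\sqrt3)\Big)\geq0 .
\]
Then $dU/dW=1/W+k$ with
\[
k:=\frac{c}{3(W-\sqrt3)+\frac{\sqrt3}{2}c}\leq\frac2W ,
\]
and by (\ref{dyn}) and (\ref{Bdef}),
\begin{equation}\label{lyap}
\big(u-U(W)\big)^{\displaystyle\cdot}=\frac{3s^2-1}{W}+kB .
\end{equation}
We show that the right hand side is nonnegative. This is clear if
$3s^2\geq1$ and $B\geq0$. If $3s^2\geq1$ and $B<0$, we use
\[
3s^2-1=\tfrac13\big((W+a)^2-3\big)\geq\tfrac23Wa
\]
to get $-B\leq\frac12(3s^2-1)$, which suffices because $k\leq2/W$.
If $d:=1-3s^2\in\,]0,c]$, then $3s\leq\sqrt3\,(1-d/2)$. Hence
$-a\geq W-\sqrt3+\frac{\sqrt3}2d$, and
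\[
B=-d-Wa\geq\sqrt3\,(W-\sqrt3)+\frac d2,\qquad
\frac{d}{WB}\leq\frac{d}{3(W-\sqrt3)+\frac{\sqrt3}2d}\leq k .
\]
Thus $u-U(W)$ is nondecreasing. It is nonpositive at $r_1$, so that
$u\leq U(W)$ throughout, or
\[
q\leq Q(W):=1-e^{-2U(W)}
=1-\frac{3}{W^2}\big(200\sqrt3\,W-599\big)^{-1/150}.
\]
The function $Q$ is concave. At $W=1.835$ its value is less than $0.1302$,
and its slope lies between $1$ and $1.003$. For $\sqrt3\leq W\leq2$ we
obtain
\[
Q(W)\leq0.1302+(W-1.835)+0.003\cdot0.165<W-1.704 .
\]
This proves the claim, and by Lemma~\ref{kin},
\begin{equation}\label{zlow}
z\geq\frac{y}{W-1.704}\qquad\mbox{a.e.}
\end{equation}

{\em Step 2: A barrier in the $(s,W)$-plane.} We define an increasing
Lipschitz function $W=\omega(s)$ on $[0.57435,1]$ by the two arcs
\begin{align*}
&s=1-\delta, && W=2-\delta^2, && 0\leq\delta\leq0.35,\\
&s=0.65-1.4\,\theta+6\,\theta^2, && W=1.8775-\theta, && 0\leq\theta\leq0.085 .
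\end{align*}
Note that $0.57435<\sqrt{0.33}$ and $\omega\geq1.7925$. The function
$G:=W-\omega(s)$ vanishes at $R_0$, and by (\ref{dyn}) and (\ref{zlow}),
\[
\dot G\geq H(s,W):=-B+\frac12\,\frac{d\omega}{ds}
\Big(\frac{y}{W-1.704}-\xi\Big)\qquad\mbox{a.e.}
\]
At the corner $s=0.65$ either one-sided derivative of $\omega$ may be used,
since $\dot s=0$ a.e.\ on a level set of $s$. The function $H$ is Lipschitz
in $W\in[\sqrt3,2]$, uniformly in $s$. Hence $G\geq0$ follows once we know
that $H\geq0$ on both arcs.

On the first arc,
\[
\xi=\delta(2-\delta),\qquad y=\xi(1-2\delta),\qquad
B=\xi\delta(1-\delta),\qquad d\omega/ds=2\delta .
\]
Therefore $H\geq0$ provided
\[
1-2\delta-(2-\delta)(0.296-\delta^2)
=0.408-1.704\,\delta+2\delta^2-\delta^3\geq0 .
\]
This polynomial is decreasing, and it is positive at $\delta=0.35$.

On the second arc $d\omega/ds=1/j$ with $j:=1.4-12\,\theta>0$, and
\begin{align*}
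y&=0.17325-1.097\,\theta-3.95\,\theta^2+38.4\,\theta^3-108\,\theta^4,\\
B&=0.13138125+0.6205\,\theta-7.715\,\theta^2-32.4\,\theta^3+108\,\theta^4
\leq0.144,\\
\xi+2jB&\leq0.9807-1.636\,\theta-9.76\,\theta^2+16.8\,\theta^3 .
\end{align*}
The sign of $H$ is that of $y-(0.1735-\theta)(\xi+2jB)$, which is at least
\[
0.003+0.1675\,\theta-3.893\,\theta^2+25.72\,\theta^3-91.2\,\theta^4 .
\]
The second derivative of this polynomial has no real zero, so the
polynomial is concave. It is positive at $\theta=0$ and at $\theta=0.085$,
and hence in between.

We conclude that $W\geq1.7925$ on $[R_0,r_1]$. But at $r_1$ we have $y=0$
and $3s^2\leq1$ by Lemma~\ref{kin}, so that
\[
W(r_1)=\frac{1+3s^2}{2s}\leq\frac1{\sqrt{0.33}}<1.75 ,
\]
a contradiction.
\prfe

\section{The upper bound}

We call a photon shell smooth if $f$ is smooth with compact support in
$\R^3\times(\R^3\setminus\{0\})$ and $\lambda,\mu$ are smooth. Our examples
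are built from the ansatz
\begin{equation}\label{ans}
f(x,v)=\Phi(L/E^2)\,\psi(E),
\end{equation}
where $\Phi\in C_c^\infty(]1,\infty[)$ and $\psi\in C_c^\infty(]0,\infty[)$
are nonnegative and $16\pi^2\int E^3\psi\,dE=1$. It solves (\ref{vl}).

\begin{thm}\label{upper}
There exists a smooth photon shell with $\Gamma<0.69$. Every number in
$]\Gamma_*,8/9[$ is the compactness of a photon shell, and every number in
$[0.69,8/9[$ is the compactness of a smooth one.
\end{thm}

We start the construction at $r=1$ with $\mu(1)=0$ and
$\xi(1)=\xi_0\in[0,2/3[$, and we put $u=\ln h$ and $q=1-e^{-2u}$. The case
$\xi_0=0$ corresponds to a flat interior. Substituting (\ref{ans}) into
(\ref{src}) and using $\beta=b^2$ as a variable of integration we find
\[
y=e^{-2\mu}Y_+(u),\quad z=e^{-2\mu}Y_-(u),\quad
Y_\pm(u):=\int_0^{e^{2u}}\big(1-\beta e^{-2u}\big)^{\pm1/2}\Phi(\beta)\,d\beta .
\]
The functions $Y_\pm$ are smooth and vanish near $u=0$. Since
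$\mu=\ln r-u$, the field equations reduce to the initial value problem
\begin{equation}\label{red}
r\xi'=z-\xi,\qquad ru'=1-\nu,\qquad \xi(1)=\xi_0,\quad u(1)=0 .
\end{equation}
Suppose that $u$ returns to zero at a first radius $R>1$. We keep
(\ref{ans}) for $1\leq r\leq R$ and continue by $f=0$ and the appropriate
vacuum metric on both sides. Since (\ref{ans}) vanishes near $r=1$ and near
$r=R$, the result is smooth and solves the Vlasov equation. For $\xi_0=0$ it
is a smooth photon shell with $\Gamma=\max_{[1,R]}\xi$.

If $\Phi$ is replaced by a point mass $\kappa_0>0$ at $\beta=1$, then
\[
y=\kappa w,\qquad z=\kappa/w,\qquad\mbox{where }\ w:=\sqrt q,\quad
\kappa:=\kappa_0e^{-2\mu}.
\]
In the variable $\sigma$ given by $dr/r=w\,d\sigma$, the problem (\ref{red})
turns into the regular system
\begin{equation}\label{one}
\frac{dw}{d\sigma}=(1-w^2)(1-\nu),\qquad
\frac{d\xi}{d\sigma}=\kappa-\xi w,\qquad
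\frac{d\kappa}{d\sigma}=-2\nu\kappa w,
\end{equation}
with $\nu=(\xi+\kappa w)/(2(1-\xi))$ and
$(w,\xi,\kappa)(0)=(0,\xi_0,\kappa_0)$. Let $\sigma_e\leq\infty$ be the first
positive zero of $w$. We say that the solution {\em closes} if
$\sigma_e<\infty$.

On $]0,\sigma_e[$ the relations (\ref{sys})--(\ref{Bdef}), with the exception
of (\ref{esc}), hold with $z=y/q$. For $\xi_0=0$ so does (\ref{apr}), and in
particular the solution exists as long as $w>0$. If the solution closes,
then
\begin{equation}\label{trans}
\nu(\sigma_e)>1 .
\end{equation}
Indeed, $\nu(\sigma_e)\geq1$. In the case of equality,
$d\xi/d\sigma=\kappa>0$ and $dy/d\sigma=0$ would give $dw/d\sigma=0$ and
$d^2w/d\sigma^2<0$ at $\sigma_e$, which is incompatible with $w>0$ to the
left of $\sigma_e$.

\begin{lemma}\label{smooth}
Assume that the solution of (\ref{one}) closes. Let
$\Phi_n\in C_c^\infty(]1,1+1/n[)$ be nonnegative with integral $\kappa_0$.
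For large $n$ the corresponding solution of (\ref{red}) returns to $u=0$
transversally at a first radius $R_n>1$, and
\[
\max_{[1,R_n]}\xi\to\max_{[0,\sigma_e]}\xi .
\]
This holds uniformly for $\xi_0$ in a compact set of values for which the
solution closes.
\end{lemma}

\prf
The functions $Y_\pm$ belonging to $\Phi_n$ are averages of small translates
of $\kappa_0q^{\pm1/2}$, extended by zero to $u\leq0$. Thus
$Y_+\to\kappa_0q^{1/2}$ uniformly, $Y_-\to\kappa_0q^{-1/2}$ in
$L^1_{\rm loc}$, and both converge in $C^1$ on compact subsets of $\{u>0\}$.
Along the limiting solution $\nu<1$ near the inner edge, and $\nu>1$ near
the outer edge by (\ref{trans}). Near either edge we take $u$ as the
independent variable:
\[
\frac{d\ln r}{du}=\frac1{1-\nu},\qquad
\frac{d\xi}{du}=\frac{r^{-2}e^{2u}Y_-(u)-\xi}{1-\nu}.
\]
Near the limiting solution the right hand sides are Lipschitz in $(r,\xi)$,
with Lipschitz constants which are bounded in $L^1(du)$, and they converge
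in $L^1(du)$. Gronwall's lemma gives uniform convergence of the solutions on
these two pieces. On the piece in between, $u$ is bounded away from zero,
and ordinary continuous dependence applies. All these estimates are locally
uniform in $\xi_0$.
\prfe

In the next two lemmas $\xi_0=0$, and we write $\delta:=1-s$.

\begin{lemma}\label{loss}
As long as $\sigma<\sigma_e$ and $\delta\leq1/2$, the solution of (\ref{one})
satisfies
\[
2-W\geq q\,\chi(\delta),\qquad
\chi(\delta):=\frac{3\delta^2(5-6\delta)}{5(2-3\delta)^2}.
\]
The function $\chi$ is increasing on $[0,1/2]$.
\end{lemma}

\prf
Let $\chi_\delta$ denote the derivative of $\chi$. We have
\[
\ell:=\frac{\delta\chi_\delta}{\chi}
=2+\frac{18\,\delta(1-\delta)}{(2-3\delta)(5-6\delta)}
\geq2+\frac{3.6\,\delta}{2-3\delta},
\]
so $\chi$ is increasing, and
\begin{equation}\label{chi}
\delta\big(1-\tfrac32\delta\big)\chi_\delta+2(1-3\delta)\chi=3\delta^2 .
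\end{equation}
With $\eta:=2-W$,
\[
a=1-3\delta+\eta,\quad y=2\delta-3\delta^2-2\eta(1-\delta),\quad
B=3\delta^2-\eta(1+3\delta)+\eta^2 .
\]
The function $G:=\eta-q\chi(\delta)$ vanishes initially, and since $qz=y$,
\[
\dot G=B-2(1-q)a\chi-\tfrac12\chi_\delta\,(y-q\xi).
\]
The right hand side is a smooth function of $(\delta,\eta,q)$, so it
suffices to show that it is nonnegative for $\eta=q\chi$. There the terms
without a factor $q$ cancel by (\ref{chi}), and what remains is
\[
q\chi\Big[1-9\delta+\ell\Big(1-\frac\delta2\Big)
+\chi\Big(\frac{\ell(1-\delta)}{\delta}-2\Big)\Big]+3q^2\chi^2 .
\]
The last term in the bracket is nonnegative for $\delta\leq1/2$, and
\[
1-9\delta+\ell\Big(1-\frac\delta2\Big)
\geq\frac{6-25.4\,\delta+28.2\,\delta^2}{2-3\delta}>0,
\]
because the numerator has no real zero.
\prfe

From now on we fix the level
\[
\gamma:=1-0.557^2=0.689751 .
\]

\begin{lemma}\label{nomax}
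There is no $\sigma_1\in\,]0,\sigma_e[$ such that $\xi(\sigma_1)=\gamma$ and
$\xi\leq\gamma$ on $[0,\sigma_1+\epsilon]$ for some $\epsilon>0$.
\end{lemma}

\prf
Suppose that $\sigma_1$ is such a point. We show that at some
$\sigma\in\,]0,\sigma_1]$,
\begin{equation}\label{bad}
W\geq1.92,\qquad s\leq0.601,\qquad q\geq0.219 .
\end{equation}
This contradicts Lemma~\ref{loss}, because $\delta\leq0.443$ on
$[0,\sigma_1]$, $\chi(0.399)>0.386$, and $0.219\cdot0.386>0.08$.

At the local maximum $\sigma_1$ we have $z=\xi=\gamma$, and the derivative of
$z$ is nonpositive. Now
\[
\frac{rz'}{z}=-2\nu+\frac{(1-q)(\nu-1)}{q},\qquad
\nu(\sigma_1)=\frac{\gamma(1+q)}{2(1-\gamma)} .
\]
Hence $3\gamma q^2+(4\gamma-2)q\geq3\gamma-2$ at $\sigma_1$, which implies
$q>0.075641$. Put $T:=10\,(W-1.78)$. By (\ref{yW}) we have at $\sigma_1$
\[
\gamma q=y=0.052173+0.1114\,T,
\]
and therefore
\begin{equation}\label{start}
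T>0,\qquad s=0.557,\qquad q\geq0.0756+0.157\,T .
\end{equation}
If $T\geq1.4$, then (\ref{bad}) holds at $\sigma_1$. Otherwise we follow the
solution backwards and compare it with the curve
\begin{align*}
\bar s&:=0.557+0.003\,T+0.017\,T^2+0.002\,T^3,\\
\bar q&:=0.0756+0.157\,T-0.0465\,T^2+0.0055\,T^3,\qquad 0\leq T\leq1.4 .
\end{align*}
Marking the values on this curve by a bar, we have $0<\bar q<1$ and
\begin{align*}
-\bar a&=0.109+0.091\,T-0.051\,T^2-0.006\,T^3>0,\\
10^6\,\bar y&=52173+112054\,T+4279\,T^2+3530\,T^3-503\,T^4-204\,T^5-12\,T^6,\\
10^6\bar B&=124767+182906\,T-24839\,T^2-8790\,T^3+303\,T^4+204\,T^5+12\,T^6 .
\end{align*}
We claim that on $[0,1.4]$
\begin{equation}\label{E12}
E_1:=\bar q\Big(\bar\xi+2\bar B\frac{d\bar s}{dW}\Big)-\bar y>0,\qquad
E_2:=-2(1-\bar q)\bar a-\bar B\frac{d\bar q}{dW}>0 .
\end{equation}
We expand both polynomials and round the coefficients down. The terms of
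order at least $7$ in $E_1$, and of order at least $6$ in $E_2$, have
nonnegative sums on $[0,1.4]$, and we drop them. This yields
$10^3E_1\geq0.538+Tg_1$ and $10^3E_2\geq g_2$, where
\begin{align*}
g_1&:=4.403-13.193\,T+14.84\,T^2-4.871\,T^3-0.764\,T^4+0.324\,T^5,\\
g_2&:=5.635-37.115\,T+75.787\,T^2-27.295\,T^3-8.412\,T^4+1.414\,T^5 .
\end{align*}
In terms of $S:=T-0.7\in[-0.7,0.7]$,
\begin{align*}
g_1&\geq0.639-0.237\,|S|+S^2\big(3.476-5.4226\,S+0.37\,S^2+0.324\,S^3\big)\\
&\geq0.639-0.166-0.49\cdot0.32>0 .
\end{align*}
On $[0,0.4]$ we have $g_2\geq5.635-37.115\,T+63.5\,T^2>0$. The derivative of
$g_2$ is concave on $[0.4,1.4]$ and positive at $0.4$. Thus $g_2$ takes its
minimum over this interval at an end point, and $g_2(1.4)>2$. This proves
(\ref{E12}).

By (\ref{start}) the solution at $\sigma_1$ lies in the set
\[
K:=\{0\leq T\leq1.4,\ s\leq\bar s,\ q\geq\bar q\}.
\]
In $K$ we have $a\leq\bar a<0$, and hence $B\geq(W^2-3)/3>0.05$. As long as
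the solution stays in $K$, $W$ therefore increases backwards at a definite
rate and can serve as the independent variable:
\[
\frac{ds}{dW}=\frac{y/q-\xi}{2B},\qquad
\frac{dq}{dW}=2(1-q)\frac{|a|}{B}.
\]
At a point of $K$ with $s=\bar s$, the inequalities $q\geq\bar q$ and $E_1>0$
give $ds/dW<d\bar s/dW$. At a point with $q=\bar q$ we observe that
\[
\frac{|a|}{B}=\frac{3|a|}{W^2-3+W|a|+a^2}
\]
is increasing in $|a|$ for $a^2\leq W^2-3$. By (\ref{apr}) it follows that
$|a|/B\geq|\bar a|/\bar B$, and $E_2>0$ gives $dq/dW>d\bar q/dW$.
So the solution can leave $K$ backwards only through $T=1.4$. It must do so
at some $\sigma>0$, since $q(0)=0$. There $W=1.92$, $s\leq0.600008$, and
$q\geq0.219352$, which is (\ref{bad}).
\prfe

\noindent
{\em Proof of Theorem~\ref{upper}:}
Let $\xi_0=0$. For the first assertion it suffices, by Lemma~\ref{smooth}, to
find a solution of (\ref{one}) which closes with $\max\xi<0.69$. Assume that
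there is none. We fix $\epsilon:=10^{-3}$ and define
\[
A:=\{\kappa_0>\epsilon\mid \xi(\sigma)>\gamma\mbox{ and }
\kappa(\sigma)>\epsilon\mbox{ for some }\sigma\in\,]0,\sigma_e[\,\}.
\]
This set is open, and it contains $\kappa_0=4$. To see the latter, note that
$\nu<2$ as long as $\xi\leq\gamma$, by (\ref{apr}). Then
$d\kappa/d\sigma=-2\nu y\geq-4/3$, so that $\kappa\geq3$ and
$d\xi/d\sigma\geq2$ for $\sigma\leq1/2$. By our assumption the solution
cannot close while $\xi\leq\gamma$. Hence $\xi$ exceeds $\gamma$ before
$\sigma=1/2$.

Choose $\kappa_0^n\in A\,\cap\,]\epsilon,4]$ with
$\kappa_0^n\to\kappa_1:=\inf A$, and points $\sigma^n$ as in the definition
of $A$. Since $2\nu\geq\xi$,
\[
\frac{d}{d\sigma}(\xi-\ln\kappa)=\kappa+(2\nu-\xi)w\geq\kappa ,
\]
and $\kappa$ is decreasing. Thus $\epsilon\sigma^n\leq1+\ln(4/\epsilon)$, and
we may assume that $\sigma^n\to\sigma_1$. Consider the solution with
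$\kappa_0=\kappa_1$. Continuous dependence and (\ref{trans}) give
\[
\sigma_1\leq\sigma_e,\qquad\xi(\sigma_1)\geq\gamma,\qquad
\kappa(\sigma_1)\geq\epsilon .
\]
In particular $\sigma_1>0$, and $\kappa>\epsilon$ on $[0,\sigma_1[$. Since $A$
is open, $\kappa_1\notin A$. Therefore $\xi\leq\gamma$ on $[0,\sigma_1]$ and
$\xi(\sigma_1)=\gamma$. We distinguish three cases.

If $\sigma_1=\sigma_e$, the solution closes with $\max\xi=\gamma$, contrary to
our assumption.

If $\sigma_1<\sigma_e$ and $\kappa(\sigma_1)>\epsilon$, then $\kappa_1\notin A$
implies that $\xi\leq\gamma$ also in a right neighborhood of $\sigma_1$. This
contradicts Lemma~\ref{nomax}.

If $\sigma_1<\sigma_e$ and $\kappa(\sigma_1)=\epsilon$, then
$d\xi/d\sigma\geq0$ at $\sigma_1$ gives $w(\sigma_1)<1.5\,\epsilon$. As long
as $w>0$ and $|\xi-\gamma|\leq10^{-4}$ afterwards, we have $\nu>1.11$,
$dw/d\sigma\leq-0.1$, and $|d\xi/d\sigma|\leq1.5\,\epsilon$. The solution thus
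closes before $\sigma_1+15\,\epsilon$, with
$\max\xi\leq\gamma+23\,\epsilon^2<0.69$. This is again a contradiction, and
the first assertion is proven.

For the remaining assertions, take a photon shell with compactness
$\Gamma_0$, mass $M$, and outer radius $R_1$, and let
$\Gamma\in\,]\Gamma_0,8/9[$. By Theorem~\ref{lower}, $\Gamma>2/3$. We have
$R_1\leq3M$, for otherwise $h$ would be increasing from some radius less than
$R_1$ onwards, in contradiction to (\ref{esc}). We now surround the given
shell by a thin one, cf.\ \cite{A4} and \cite[Sec.~6]{AR}.

Let $\xi_0\in\,]0,2/3[$. In the variables $\kappa_0\sigma$, $\kappa_0w$, $\xi$,
and $\kappa/\kappa_0$, the system (\ref{one}) depends smoothly on
$1/\kappa_0$. At $1/\kappa_0=0$ it reduces to $\kappa/\kappa_0=1$, linear growth
of $\xi$, and $dy/d\xi=1-\nu$. Along this limiting solution $W$ is constant.
The product of the two zeros of $s\mapsto2Ws-1-3s^2$ is $1/3$, so $y$ returns
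to zero transversally at
\[
\xi_+=1-\frac{1}{9(1-\xi_0)} .
\]
This value runs through $]2/3,8/9[$ as $\xi_0$ runs through $]0,2/3[$. Choose
a compact interval $I\subset\,]0,2/3[$ at whose end points $\xi_+-\Gamma$ has
opposite signs. For large $\kappa_0$ all solutions with $\xi_0\in I$ close,
and $\max\xi$ is uniformly close to $\xi_+$. By Lemma~\ref{smooth} the same is
true for the solutions of (\ref{red}) with a suitable fixed $\Phi$. For these
$\max\xi$ depends continuously on $\xi_0$, and hence it equals $\Gamma$ for
some $\xi_0\in I$.

The scaling $f(x,v)\mapsto\alpha^2f(\alpha x,v)$ preserves the equations and
the values of $\xi$. We use it to move the inner edge of the new shell to the
radius $2M/\xi_0>R_1$. Its interior metric is then the exterior metric of the
given shell, up to an additive constant in $\mu$. Since $\xi$ decreases in
vacuum, the two together form a photon shell with compactness
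$\max\{\Gamma_0,\Gamma\}=\Gamma$, and it is smooth if the given one is. Applying
this to shells with $\Gamma_0$ close to $\Gamma_*$, and to the smooth shell
constructed above, completes the proof.
\prfe

\noindent
{\bf Final remark:} By Theorems~\ref{lower} and \ref{upper} and by
(\ref{apr}), the compactness values of photon shells form an interval with
end points $\Gamma_*\in[0.67,0.69[$ and $8/9$. We have not determined the exact
value of $\Gamma_*$. The lower bound uses only the inequality of
Lemma~\ref{kin}, and the upper bound uses only distributions concentrated near
one impact parameter. Closing the remaining gap would require an optimization
over all distributions of impact parameters.

\end{document}
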